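\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{\not\!#1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Two-photon production of $q\bar q$ resonances\\[2mm]
of any spin: amplitudes, density matrices\\[2mm]
and a proven maximum weight}\\[10mm]
{\bf Abstract}\\[2ex]
\begin{minipage}{0.9\textwidth}
The ingredients of a Monte Carlo generator for $e^+e^-\to e^+e^-R$ are derived for every ${\cal C}=+1$ quark-antiquark state $R$. The helicity amplitudes for $\gamma^*\gamma^*\to R$ are obtained in closed form for arbitrary spin and photon virtualities, at lowest order in $\alpha_s$ and to all orders in the quark velocity. They obey linear relations that contain neither the quark mass nor the wave function. The density matrix follows as a sum of nine explicit positive terms. Furthermore, a sharp upper bound on the matrix element squared is proved, which is exact in the electron mass and holds for any two-photon vertex. It gives the maximum weight without a trial run. At fixed virtualities the acceptance is at least $\frac13(1-4.6/\delta)$, where $\delta$ is the available rapidity range.
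\end{minipage}
\end{center}

\vspace{0.6cm}
\noindent{\bf\Large SUMMARY}\\[1ex]
{\it Keywords:} Monte Carlo, two-photon, $e^+e^-$, higher-spin resonances\\
{\it Nature of physical problem:} Unweighted events and spin density matrices are needed for resonances formed by two virtual photons, including high spins and relativistic quark motion.\\
{\it Methods of solution:} The Born amplitude for $\gamma^*\gamma^*\to q\bar q$ is projected analytically on all partial waves. The lepton tensors are bounded by means of light-like polarization vectors.\\
{\it Restrictions:} Gluonic corrections are not included. All results are analytic; no program has been written or run.

\section{Introduction}

Tagged two-photon experiments measure how the helicity amplitudes of a resonance vary with the photon virtualities $Q_1^2$ and $Q_2^2$. The mass region they cover contains tensor mesons with $F$-wave components, as well as states of spin three and four. A simulation of such experiments requires the production amplitudes, the density matrix of the resonance and a reliable way to unweight events.

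The generator GaGaRes of Berends and van Gulik \cite{GaGaRes} provides these for the five states $^1S_0$, $^3P_{0,1,2}$ and $^1D_2$. It uses the non-relativistic amplitudes of \cite{SBG} and determines its maximum weight from a sample of trial events.

These amplitudes have been generalized in several directions. For real photons, relativistic widths are known for any spin \cite{AB,ABC}, and $P$- and $F$-wave tensor mesons have been treated with spectral integrals \cite{Anisovich}. Light-front form factors exist for $J=0,1$ with two virtual photons and for $J=2$ with one \cite{LF}. For the $^1S_0$ state, Babiarz et al.\ \cite{Babiarz} have summed a class of relativistic corrections to all orders at arbitrary virtualities, and have also computed the two-loop correction. On the Monte Carlo side, the phase-space mapping of Galuga \cite{Galuga} has been taken over by Ekhara \cite{Ekhara} and HadroTOPS \cite{HadroTOPS}.

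Here the all-order tree-level result is extended from the $^1S_0$ state to the whole spectrum, with both photons virtual. In addition, the maximum weight and a lower limit for the acceptance are derived, for any model of the vertex. To our knowledge both results are new.

A state $^{2S+1}L_J$ has ${\cal C}=(-1)^{L+S}$, so there are four series to consider: the singlets with $L=J$ even, the triplets with $L=J$ odd, and the triplets with $J$ even and $L=J\mp1$. Throughout we write $j=J(J+1)$.

The amplitudes are presented in section 2 and the density matrices in section 3. Section 4 treats the phase space and the weight bound, and section 5 assembles the algorithm. Known special cases are recovered in section 6. The longer derivations are in the appendices.

\section{Notation, Kinematics and Helicity Amplitudes}

We consider the reaction
\begin{equation}
e^+(p_1)+e^-(p_2)\to e^+(p_3)+e^-(p_4)+R(P),
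\end{equation}
with $s=(p_1+p_2)^2$, $P^2=M^2$, $k_1=p_1-p_3$, $k_2=p_2-p_4$ and $k_i^2=-Q_i^2$. Let
\begin{equation}
\nu=k_1\cdot k_2=\tfrac12(M^2+Q_1^2+Q_2^2),\qquad X=\nu^2-Q_1^2Q_2^2 .
\end{equation}
The results will be expressed in the ratios
\begin{equation}
r=\frac{M^2}{2\nu},\qquad q_i=\frac{Q_i^2}{2\nu},\qquad
\omega=\frac{Q_1Q_2}{\nu},\qquad a=\frac{\sqrt X}{\nu},
\end{equation}
which satisfy $r+q_1+q_2=1$ and $a^2+\omega^2=1$.

In the $\gamma\gamma$ rest frame $k_{1,2}=(k_{1,2}^0,0,0,\pm K)$, where $MK=\sqrt X$ and $Mk_i^0=\nu-Q_i^2$. The polarization vectors are
\begin{equation}
e_\pm=\mp\frac{\hat x\pm\ii\hat y}{\sqrt2},\qquad
\ell_1=\frac{(K,0,0,k_1^0)}{Q_1},\qquad
\ell_2=\frac{(K,0,0,-k_2^0)}{Q_2}.
\end{equation}
The helicities $+,0,-$ correspond to $e_+,\ell_1,e_-$ for the first photon and to $e_-,\ell_2,e_+$ for the second. The resonance has $J_z=\lambda=\lambda_1-\lambda_2$.

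The quark has mass $m$, charge $e_q$ and momentum $p=\frac M2(1,v\vec n)$, with $0\le v<1$. We put
\begin{equation}
\mu=\frac{2m}{M}=\sqrt{1-v^2},\qquad \xi=av,\qquad z=n_z .
\end{equation}
Apart from couplings and a sign, the Born amplitude for $\gamma^*\gamma^*\to q\bar q$ is
\begin{equation}
T=\bar u_q\left[\frac{2p\cdot\eps_1\sla{\eps}_2-\sla{\eps}_1\sla{k}_1\sla{\eps}_2}{\nu(1-\xi z)}
+\frac{2p\cdot\eps_2\sla{\eps}_1-\sla{\eps}_2\sla{k}_2\sla{\eps}_1}{\nu(1+\xi z)}\right]v_{\bar q}.
\label{Born}
\end{equation}
It is linear in the bilinears $s_0=\chi_q^\dagger\chi_{\bar q}$ and $\vec s=\chi_q^\dagger\vec\sigma\chi_{\bar q}$ of the Pauli spinors. To project on a state one substitutes for $s_0$ or $\vec s$ the complex conjugate of its normalized scalar or vector spherical harmonic.

The resonance amplitude is then the integral of $2e^2e_q^2\sqrt{3/M}\,T$ over $\dd^3p/(2\pi)^3$, weighted with the radial wave function in momentum space. We evaluate $|\vec p\,|^{-L}\int\dd\Omega\,T$ at the fixed momentum $|\vec p\,|=Mv/2$. Up to a phase, the remaining radial integral is $(2L+1)!!\,{\cal R}^{(L)}(0)/(4\pi L!)$, with ${\cal R}$ the radial wave function in position space. This gives
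\begin{align}
A_{\lambda_1\lambda_2}&=\cN\,\frac{(2L+1)!!}{2\,L!\,v^L}
\int\frac{\dd\Omega\;T_{\lambda_1\lambda_2}}{\sqrt{4\pi(2J+1)}},\label{Def}\\
\cN&=8\alpha e_q^2\sqrt{\frac{3\pi(2J+1)}{M}}\left(\frac2M\right)^L{\cal R}^{(L)}(0).\nonumber
\end{align}

Equation (\ref{Def}) defines the model. Its limit $v\to0$ is the model of \cite{SBG}. Its expansion in $\vec p^{\,2}$ at fixed $m$ generates the tree-level coefficients of all derivative corrections. At finite $v$ it is the resummation used in \cite{Babiarz}, which rests on the approximate relation $\langle\vec p^{\,2n}\rangle=\langle\vec p^{\,2}\rangle^n$ \cite{BKL}. No further approximation will be made.

All amplitudes can be written in terms of three functions,
\begin{equation}
F_k={}_2F_1\!\left(\tfrac{J-k+1}{2},\tfrac{J-k+2}{2};J+\tfrac32;\xi^2\right),\qquad k=0,1,2 .
\label{Fk}
\end{equation}
It is useful also to have their differences,
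\begin{equation}
G_k\equiv\frac{F_k-F_{k+1}}{\xi^2}=\frac{J-k+1}{2J+3}\,
{}_2F_1\!\left(\tfrac{J-k+2}{2},\tfrac{J-k+3}{2};J+\tfrac52;\xi^2\right).
\label{Gk}
\end{equation}
Parity implies $A_{-\lambda_1-\lambda_2}=\eta_RA_{\lambda_1\lambda_2}$, with $\eta_R=-1$ for $L=J$ and $\eta_R=+1$ for $L=J\mp1$. The independent non-zero amplitudes, derived in appendix \ref{AppA}, are the following.

\medskip\noindent\underline{Singlets, $L=J$ even:}
\begin{equation}
A_{++}=-\cN\mu\,a^{J+1}F_0 .
\label{Singlet}
\end{equation}

\noindent\underline{Triplets, $L=J$ odd}, in units of $\cN a^{J-1}$:
\begin{equation}
\begin{aligned}
A_{+-}&=-r\sqrt{j-2}\;F_1/J, &
A_{++}&=(q_1-q_2)\sqrt j\;F_1/J,\\
A_{+0}&=\sqrt{2rq_2}\,(F_1/J+2q_1F_0),\quad &
A_{0-}&=-\sqrt{2rq_1}\,(F_1/J+2q_2F_0).
\end{aligned}
\label{Odd}
\end{equation}

\noindent\underline{The $^3P_0$ state:}
\begin{equation}
A_{++}=3\cN\mu\,[rF_0+(a^2-r)G_0],\qquad A_{00}=6\cN\mu\,r\omega\,G_0 .
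\label{Scalar}
\end{equation}

\noindent\underline{Triplets, $L=J\mp1$, $J\ge2$ even}, in units of $\cN w_\mp a^{J-2}$:
\begin{equation}
\begin{aligned}
A_{+-}&=r\sqrt{\tfrac{(J+1)(J+2)}{J(J-1)}}\;b_2,\\
A_{+0}&=\sqrt{2rq_2\tfrac{J+1}{J}}\;[(1-2q_1)b_1-b_4],\\
A_{0-}&=-\sqrt{2rq_1\tfrac{J+1}{J}}\;[(1-2q_2)b_1-b_4],\\
A_{++}&=-rb_3-(a^2-r)b_0,\qquad A_{00}=-2r\omega\,b_0 ,
\end{aligned}
\label{Even}
\end{equation}
where
\begin{equation}
\begin{aligned}
b_0&=\mu\beta_0F_0+(J+1)\beta_1F_1, & b_3&=\mu\beta_0\xi^2F_0,\\
b_1&=(\mu\beta_0+\beta_1)F_1+J\beta_1F_0, & b_4&=J\beta_1\xi^2F_0,\\
b_2&=(\mu\beta_0+2\beta_1)F_2+(J-1)\beta_1F_1,\quad
\end{aligned}
\label{bk}
\end{equation}
and
\begin{equation}
\begin{aligned}
L=J-1:&\quad(\beta_0,\beta_1)=(J,1), & w_-&=\frac{\sqrt J}{(2J+1)^{3/2}},\\
L=J+1:&\quad(\beta_0,\beta_1)=\frac{(-J-1,1)}{v^2},\quad & w_+&=\frac{2J+3}{(J+1)^{3/2}\sqrt{2J+1}} .
\end{aligned}
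\end{equation}
For $L=J+1$ the factor $1/v^2$ cancels. With (\ref{Gk}) and $1-\mu=v^2/(1+\mu)$ one finds
\begin{equation}
\begin{aligned}
b_0&=\tfrac{J+1}{1+\mu}F_0-(J+1)a^2G_0,\quad & b_3&=-(J+1)\mu a^2F_0,\\
b_1&=\tfrac{J+1}{1+\mu}F_1+Ja^2G_0, & b_4&=Ja^2F_0,\\
b_2&=\tfrac{J+1}{1+\mu}F_2+(J-1)a^2G_1 .
\end{aligned}
\label{bplus}
\end{equation}
Since $a\le1$, the expansions of all amplitudes in $v^2$ converge for $|v^2|<1$, uniformly in the virtualities. The non-relativistic limit is obtained by setting $\mu=F_k=1$ and $G_k=(J-k+1)/(2J+3)$.

These formulae contain relations that are free of parameters. For odd $J$, eliminating $F_0$ and $F_1$ from (\ref{Odd}) gives
\begin{equation}
\begin{aligned}
\sqrt j\,(Q_2A_{+0}+Q_1A_{0-})&=-\sqrt2\,MA_{++},\\
\sqrt j\,(Q_2^2-Q_1^2)A_{+-}&=\sqrt{j-2}\,M^2A_{++}.
\end{aligned}
\end{equation}
In a single-tag experiment ($Q_1=0$, $Q_2=Q$) the polarization is thus completely fixed, whatever the value of $v$:
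\begin{equation}
A_{++}:A_{+0}:A_{+-}=-\sqrt j\,Q^2:\sqrt2\,MQ:-\sqrt{j-2}\,M^2 .
\end{equation}
For $J=1$ this ratio is familiar from the non-relativistic model \cite{Cahn,SBG}.

For even $J\ge2$ we use the recurrence
\begin{equation}
(J+2)F_2=2F_1+J(1-\xi^2)F_0,
\label{Rec}
\end{equation}
proved in appendix \ref{AppA}. Inserted in (\ref{bk}), it yields $(J+2)b_2=J(b_0-b_3)+2(b_1-b_4)$ for all $\beta_0$ and $\beta_1$. By (\ref{Even}) this is equivalent to
\begin{equation}
\sqrt{j-2}\,A_{+-}=\sqrt j\left[A_{++}-\frac{XA_{00}}{M^2Q_1Q_2}\right]
+\sqrt2\,M\,\frac{Q_2A_{+0}+Q_1A_{0-}}{Q_2^2-Q_1^2}.
\label{Relation}
\end{equation}
So at most four of the five form factors are independent, for any quark mass and any mixture of $L=J-1$ and $L=J+1$.

This relation can be tested with single tags. There $a=1$, the $b_k$ are constants, and
\begin{equation}
(A_{+-},A_{+0},A_{++})=\frac{(x_2M^2,\;x_1MQ,\;x_0M^2+x_0'Q^2)}{M^2+Q^2},
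\end{equation}
where the four coefficients must satisfy $\sqrt{j-2}\,x_2=\sqrt j\,(x_0-x_0')+\sqrt2\,x_1$.

\section{Density Matrices}

The density matrix elements in the $\gamma\gamma$ frame were expressed through helicity amplitudes in \cite{BvG}, as an extension of the formalism of \cite{Budnev}. We need them in a manifestly positive form, and for this we use boost parameters of the kind introduced in \cite{BCP}.

Let $\hat k_i=k_i/Q_i$ and $\hat x(\phi)=\hat x\cos\phi+\hat y\sin\phi$. Define $\zeta_i$ and $\chi$ by
\begin{equation}
Q_i=2m_e\sinh\zeta_i,\qquad \cosh\chi=1/\omega .
\end{equation}
Then $\hat k_1\cdot\hat k_2=\ell_1\cdot\ell_2=\cosh\chi$ and $\hat k_1\cdot\ell_2=\ell_1\cdot\hat k_2=\sinh\chi$. The lepton momenta are
\begin{equation}
\begin{aligned}
p_{1,3}&=m_e(U_1\cosh\zeta_1\pm\hat k_1\sinh\zeta_1),\\
p_{2,4}&=m_e(U_2\cosh\zeta_2\pm\hat k_2\sinh\zeta_2),\\
U_i&=\ell_i\cosh\eta_i+\hat x(\phi_i)\sinh\eta_i .
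\end{aligned}
\label{Mom}
\end{equation}
The spin-summed lepton tensors equal $2Q_i^2\rho_i^{\mu\nu}$, with
\begin{equation}
\rho_i^{\mu\nu}=-g^{\mu\nu}-\hat k_i^\mu\hat k_i^\nu+\coth^2\!\zeta_i\,U_i^\mu U_i^\nu
=\sum_{c=1}^3\eps_i^{(c)\mu}\eps_i^{(c)\nu}.
\label{rho}
\end{equation}
Here $\eps_i^{(1)}=U_i/\sinh\zeta_i$, while $\eps_i^{(2)}$ and $\eps_i^{(3)}$ are any orthonormal pair orthogonal to $k_i$ and $U_i$. The standard choice is $\ell_i\sinh\eta_i+\hat x(\phi_i)\cosh\eta_i$ and $\hat x(\phi_i+\frac\pi2)$.

A real vector orthogonal to $k_i$ can be expanded as $\eps_i=\eps_{i0}\ell_i+\eps_{i+}e_++\eps_{i-}e_-$, with $\eps_{i\pm}=\mp(\eps_i^x\mp\ii\eps_i^y)/\sqrt2$. Contracted with two such vectors, the vertex has the components
\begin{equation}
\begin{aligned}
H_2&=A_{+-}\eps_{1+}\eps_{2+},\qquad
H_1=A_{+0}\eps_{1+}\eps_{20}+A_{0-}\eps_{10}\eps_{2+},\\
H_0&=A_{00}\eps_{10}\eps_{20}+A_{++}(\eps_{1+}\eps_{2-}+\eta_R\,\eps_{1-}\eps_{2+}),
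\end{aligned}
\label{H}
\end{equation}
and $H_{-\lambda}=\eta_R(-1)^\lambda H_\lambda^*$. The normalized density matrix is $\cS_{\lambda\lambda'}/\cS$, where
\begin{equation}
\cS_{\lambda\lambda'}=\sum_{c,c'=1}^3H_\lambda(\eps_1^{(c)},\eps_2^{(c')})\,
H^*_{\lambda'}(\eps_1^{(c)},\eps_2^{(c')}),\qquad \cS=\sum_\lambda\cS_{\lambda\lambda}.
\label{Dens}
\end{equation}
The matrix element squared is $\frac14\sum|{\cal M}|^2=e^4\cS/(Q_1^2Q_2^2)$.

Only the block $|\lambda|,|\lambda'|\le2$ is populated, so the work needed for (\ref{Dens}) does not grow with $J$. In any other rest frame of $R$, such as the helicity frame of \cite{GaGaRes}, the matrix becomes ${\cal D}^{J\dagger}(\cS_{\lambda\lambda'}){\cal D}^J$. Here ${\cal D}^J$ is the Wigner matrix of the rotation to the new axes.

\section{MC Generation Scheme}

We use the phase-space mapping of \cite{Galuga}, rewritten in boost parameters. Define $Y$ and $y$ by
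\begin{equation}
p_1\cdot p_2=m_e^2\cosh Y,\qquad \hat k_1\cdot p_2=m_e\sinh y .
\end{equation}
In the rest frame of $p_1$ one has $\dd^3p_3/2E_3=\frac14\sinh2\zeta_1\,\dd Q_1^2\,\dd\Omega$. In this frame $\sinh y$ is linear in the cosine of the angle between $\vec k_1$ and $\vec p_2$, with slope $\cosh\zeta_1\sinh Y$ in absolute value and maximum $\sinh(Y-\zeta_1)$.

The same formula applies to $p_4$ in the rest frame of $p_2$. There $P^2$ is linear in the cosine of the angle between $\vec k_2$ and $\vec k_1$, with slope $2Q_1Q_2\cosh y\cosh\zeta_2$ in absolute value. The condition $P^2=M^2$, $P^0>0$ can be met for $y\ge\zeta_2+\chi$, and it leaves an azimuth $\psi$ free. Collecting the factors gives
\begin{equation}
\dd\sigma=\frac{\alpha^2\,\cS}{16\pi s(s-4m_e^2)}\,
\frac{\dd Q_1^2}{Q_1^2}\frac{\dd Q_2^2}{Q_2^2}\,\dd y\,\frac{\dd\psi}{2\pi},
\label{Sigma}
\end{equation}
where $y$ covers the interval $[\zeta_2+\chi,\,Y-\zeta_1]$, of length
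\begin{equation}
\delta=Y-\zeta_1-\zeta_2-\chi .
\end{equation}

To reconstruct the event we take $\phi_2=0$. The definition of $y$ fixes $\eta_2$:
\begin{equation}
\cosh\eta_2-1=\frac{\sinh y-\sinh(\zeta_2+\chi)}{\cosh\zeta_2\sinh\chi}.
\label{eta2}
\end{equation}
The part of $p_2$ orthogonal to $k_1$ is $m_ef_0\cosh y$. The vector $f_0$ and its orthogonal partner $f_1$ are
\begin{equation}
\begin{gathered}
f_0=\ell_1\cosh\tau_2+\hat x\sinh\tau_2,\qquad f_1=\ell_1\sinh\tau_2+\hat x\cosh\tau_2,\\
\sinh\tau_2=\cosh\zeta_2\sinh\eta_2/\cosh y .
\end{gathered}
\end{equation}
Finally, the value of $p_1\cdot p_2$ fixes $\tau_1$ in
\begin{equation}
\begin{gathered}
U_1=f_0\cosh\tau_1+(f_1\cos\psi+\hat y\sin\psi)\sinh\tau_1,\\
\cosh\tau_1-1=\frac{\cosh Y-\cosh(y+\zeta_1)}{\cosh\zeta_1\cosh y}.
\end{gathered}
\label{U1}
\end{equation}

We now turn to the weight. Consider the light-like vectors $N_i(\phi_i)=\ell_i+\hat x(\phi_i)$, which dominate the lepton tensors in the high-energy limit, as in $k_T$-factorization \cite{CCH}. With $\phi=\phi_1-\phi_2$ and $\|H\|^2=\sum_\lambda|H_\lambda|^2$, define
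\begin{equation}
h(\phi)=\|H(N_1,N_2)\|^2,\qquad D=1-\omega\cos\phi,\qquad
B=\frac1{\nu^2}\max_\phi\frac{h(\phi)}{D^2}.
\end{equation}
The function $B$ depends only on $M$, $Q_1^2$ and $Q_2^2$. We shall show that, everywhere in phase space,
\begin{equation}
W_2\equiv\frac{\cS}{4(s-2m_e^2)^2B}\le1 ,
\label{Bound}
\end{equation}
and that the average over $y$ and $\psi$ satisfies
\begin{equation}
\langle W_2\rangle\ge\frac13\left(1-\frac{4.6}{\delta}\right).
\label{Eff}
\end{equation}
If $B=0$, then $\cS=0$ and the point does not contribute. The proofs use only that $H$ is bilinear and that $h$ depends on the azimuths through $\phi$. They therefore apply to any form factors, and also to a sum over continuum final states.

To prove (\ref{Bound}), let $\Pi_i$ be the three-dimensional space orthogonal to $k_i$, and put $\kappa=Q_1Q_2\sqrt B$. Since $N_1\cdot N_2=D/\omega$, the definition of $B$ states that
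\begin{equation}
\|H(\eps_1,\eps_2)\|\le\kappa\,\eps_1\cdot\eps_2
\label{Null}
\end{equation}
for all future-directed light-like $\eps_i\in\Pi_i$. By the triangle inequality this extends to their sums, which fill the closed forward cones.

We say that $E_i$ dominates $\eps_i$ if both $E_i\pm\eps_i$ lie in the closed forward cone of $\Pi_i$. Writing $2\eps_i=(E_i+\eps_i)-(E_i-\eps_i)$, one then finds
\begin{equation}
\|H(\eps_1,\eps_2)\|\le\kappa\,E_1\cdot E_2 .
\label{Dom}
\end{equation}

Now $U_i$ dominates itself and $\eps_i^{(2)}$. These two terms of (\ref{rho}) have the total weight $\gamma_i\equiv\coth^2\zeta_i$. For the third term, take any future-directed unit vector $E$ and let $\hat E$ be its normalized projection on $\Pi_i$, so that $(\hat E\cdot E)^2=1+(E\cdot\hat k_i)^2$. We may choose $\eps_i^{(3)}$ orthogonal to both $U_i$ and $\hat E$, and it is then dominated by $\hat E$.

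For the electron we take $E=U_1$ and call its normalized projection $\hat U$. For the positron the choice can be made separately for each electron vector, and we take for $E$ the vector that dominates it, $U_2$ or $\hat U$. Equation (\ref{Dom}) then gives
\begin{equation}
\begin{aligned}
\cS/\kappa^2\le{}&\gamma_2\left[\gamma_1(U_1\cdot U_2)^2+1+(U_2\cdot\hat k_1)^2\right]\\
&+\gamma_1\left[1+(U_1\cdot\hat k_2)^2\right]+1+(\hat U\cdot\hat k_1)^2 .
\end{aligned}
\label{Step}
\end{equation}
With $x=U_1\cdot\hat k_2=\cosh\eta_1\sinh\chi$, the last two terms are
\[
1+\frac{x^2\cosh^2\chi}{1+x^2}\le\cosh^2\chi+\frac{x^2}{1+x^2}\le\cosh^2\chi+x .
\]
Introduce $R_i=\sqrt{Q_i^2+4m_e^2}$, $c_i=\coth\zeta_i\cosh\eta_i$ and $Z=R_1R_2\,U_1\cdot U_2\ge R_1R_2$. Multiplying (\ref{Step}) by $Q_1^2Q_2^2$ and using $Q_1Q_2\le\nu$, we obtain
\begin{equation}
\cS/B\le Z^2+X(c_1^2+c_2^2)+\nu^2+(R_2^2Q_1^2+R_1^2Q_2^2)+\nu\sqrt X\,c_1 .
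\label{Step2}
\end{equation}
On the other hand, (\ref{Mom}) implies
\begin{equation}
2(s-2m_e^2)=Z+\sqrt X\,(c_1+c_2)+\nu .
\label{sSum}
\end{equation}
The ratio $R_1/R_2$ lies between $1$ and $Q_1/Q_2$. By convexity in this ratio,
\[
Q_1^2R_2/R_1+Q_2^2R_1/R_2\le Q_1^2+Q_2^2\le2\nu .
\]
Hence the last two terms of (\ref{Step2}) are at most $2\nu Z$ and $2\nu\sqrt Xc_1$. Both occur as cross terms in the square of (\ref{sSum}), and all other cross terms are positive. This proves (\ref{Bound}).

The bound cannot be lowered by a constant factor. Let $s\to\infty$ at fixed virtualities, with $y$ in the middle of its range. Then both $\eta_i\to\infty$, so that $\rho_i/c_i^2\to N_iN_i$ and $2s/(c_1c_2)\to\nu D$. Consequently $W_2\to h/(\nu^2D^2B)$, and this reaches $1$ as $\psi$ is varied.

The lower limit (\ref{Eff}) is proved in appendix \ref{AppB}. It is informative for $\delta>4.6$. For $m_e\ll Q_i\ll M$ one has $\delta\approx\ln(s/M^2)$, which is $8.4$ for $M=3$~GeV at $\sqrt s=200$~GeV.

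No numerical search is needed to find $B$. From (\ref{H}),
\begin{equation}
h=\tfrac12A_{+-}^2+|A_{+0}+e^{\ii\phi}A_{0-}|^2+
\begin{cases}(A_{00}-A_{++}\cos\phi)^2, & \eta_R=+1,\\ A_{++}^2\sin^2\phi, & \eta_R=-1.\end{cases}
\label{h}
\end{equation}
The substitution $\cos\phi=(\omega+c)/(1+\omega c)$ gives $1/D=(1+\omega c)/a^2$. It turns $h/D^2$ into a quadratic polynomial in $c\in[-1,1]$, whose maximum lies at an end point or at the vertex.

It remains to generate the virtualities. For each state, appendix \ref{AppC} gives a constant $C$ such that $\nu^2B\le C$. Moreover, the inequalities $e^Y\le s/m_e^2$, $e^\chi\ge M^2/(2Q_1Q_2)$ and $e^{\zeta_i}\ge\max(1,Q_i/m_e)$ show that
\begin{equation}
\delta\le\delta_0\equiv\ln\frac{2s}{M^2},\qquad Q_i\ge\frac{m_eM^2}{2s}\quad\mbox{if }\delta\ge0 .
\end{equation}
Since $(M^2+Q_1^2)(M^2+Q_2^2)\le4\nu^2$, the weight
\begin{equation}
W_1=\frac{\max(\delta,0)}{\delta_0}\,\frac{(M^2+Q_1^2)(M^2+Q_2^2)\,B}{4C}
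\end{equation}
also lies between $0$ and $1$.

\section{Structure of the Algorithm}

An unweighted event is produced in four steps.
\begin{enumerate}
\item Generate $\ln[Q_i^2/(M^2+Q_i^2)]$ uniformly, for $i=1,2$. The range, of length $\Lambda_i$, corresponds to $m_eM^2/2s\le Q_i\le\sqrt s$ or to a narrower tagging window.
\item Evaluate the amplitudes and $B$. Continue with probability $W_1$, and otherwise return to step 1.
\item Generate $y$ and $\psi$ uniformly and construct the momenta from (\ref{eta2})--(\ref{U1}) and (\ref{Mom}). Evaluate (\ref{Dens}). Continue with probability $W_2$, and otherwise return to step 1.
\item Transform to the laboratory frame and rotate by a uniform angle about the beam axis. Apply any cuts on angles and energies.
\end{enumerate}
Neither weight can exceed $1$, so the events follow (\ref{Sigma}) exactly. The cross section before the cuts of step 4 is
\begin{equation}
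\sigma=\frac{\alpha^2(s-2m_e^2)^2\,\delta_0\Lambda_1\Lambda_2\,C}{\pi s(s-4m_e^2)M^4}\,\langle W_1W_2\rangle .
\end{equation}
The guarantee (\ref{Eff}) refers to step 3. We make no claim about the efficiency of steps 1 and 2. They involve no four-momenta and can be replaced by any sampler for the explicit two-dimensional density $\delta B/(Q_1^2Q_2^2)$. Such a replacement is advisable for the $^3P_1$ state, where $B$ vanishes for real photons.

\section{Comparison to Other Calculations}

At $v=0$ the formulae of section 2 give, in units of $\cN$,
\begin{equation}
\begin{aligned}
{}^1S_0,\ {}^1D_2:&\quad A_{++}=-a,\ -a^3,\\
{}^3P_0:&\quad(A_{++},A_{00})=(a^2+2r,\;2r\omega),\\
{}^3P_1:&\quad(A_{++},A_{+0})=\sqrt2\,\big(q_1-q_2,\;\sqrt{rq_2}\,(1+2q_1)\big),\\
{}^3P_2:&\quad(A_{+-},A_{++})=\sqrt{2/5}\,\big(\sqrt6\,r,\;r-a^2\big),\\
&\quad(A_{+0},A_{00})=\sqrt{2/5}\,\big(\sqrt{3rq_2}\,(1-2q_1),\;-2r\omega\big).
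\end{aligned}
\end{equation}
After crossing, and up to phase conventions, these are the entries of table 1 of \cite{SBG}, including their normalization. For $J=0$ one has $F_0=\mathrm{artanh}\,\xi/\xi$, and (\ref{Singlet}) is the resummed form factor of \cite{Babiarz}.

For real photons the width is $\sum|A_{\lambda_1\lambda_2}|^2/[32\pi M(2J+1)]$. At $v=0$ we obtain
\begin{equation}
\Gamma({}^3F_4):\Gamma({}^3F_3):\Gamma({}^3F_2)=1:1:\tfrac{919}{100},
\end{equation}
as in \cite{ABC}. Expanding in $u=\vec p^{\,2}/m^2$ at fixed $m$, we find the correction factors $1-\frac43u+\frac{68}{45}u^2$ for $^1S_0$, $1-\frac73u$ for $^3P_0$ and $1-2u$ for $^3P_2$. They agree with the coefficients of the derivative operators in \cite{BP,BMV}.

\section{Conclusions}

The five non-relativistic amplitudes of GaGaRes have been extended to all ${\cal C}=+1$ quark-antiquark states and to all orders in the quark velocity, for arbitrary virtualities. The density matrices are explicit for every spin. Relation (\ref{Relation}) provides a test of the two-quark description of tensor mesons that is insensitive to $P$--$F$ mixing; gluonic corrections may violate it. The bounds (\ref{Bound}) and (\ref{Eff}) do not depend on the quark model and can be used in other two-photon generators as well.

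\appendix
\section{Derivation of the Amplitudes}\label{AppA}

Let $\vec t=\vec s-(1-\mu)\vec n(\vec n\cdot\vec s)$. In the Dirac representation, with $\vec\alpha=\gamma_5\vec\Sigma$ and canonical spinors,
\[
u_q^\dagger\{1,\;\vec\alpha,\;\gamma_5,\;\vec\Sigma\}v_{\bar q}
=M\{0,\;\vec t,\;\mu s_0,\;-\ii v\,\vec n\times\vec s\}.
\]
We also use
\[
\gamma^0\sla{\eps}_1\sla{k}_1\sla{\eps}_2=(\eps_1^0-\vec\alpha\cdot\vec\eps_1)(k_1^0+K\alpha_z)(\eps_2^0-\vec\alpha\cdot\vec\eps_2).
\]
Denote the two numerators in (\ref{Born}), taken between the spinors, by $T_1$ and $T_2$. For transverse photons
\[
T_1=2M(\vec p\cdot\vec\eps_1)(\vec t\cdot\vec\eps_2)+KMt_z\,\vec\eps_1\cdot\vec\eps_2
+(\vec\eps_1\times\vec\eps_2)_z\left[\ii KM\mu s_0-2k_1^0(\vec p\times\vec s)_z\right],
\]
and $T_2$ follows from $1\leftrightarrow2$, $K\to-K$. Because $\vec p\times\vec t=\vec p\times\vec s$, the difference reduces to $T_1-T_2=2KMt_z\,\vec\eps_1\cdot\vec\eps_2$.

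By gauge invariance $\ell_i$ may be replaced by $(Q_i/K)(1,\vec0)$. For $\eps_1=(1,\vec0)$ and transverse $\eps_2$,
\[
T_{1,2}=\mp Mk_2^0\,\vec t\cdot\vec\eps_2+2K(\hat z\times\vec\eps_2)\cdot(\vec p\times\vec s),
\]
and for $\eps_1=\eps_2=(1,\vec0)$ one has $T_{1,2}=\mp KMt_z$.

Write $\Delta=1/(1-\xi^2z^2)$, and $n_+=\vec n\cdot\vec e_+$ and likewise for other vectors. Then $T=\Delta[T_1+T_2+\xi z(T_1-T_2)]/\nu$ becomes
\begin{equation}
\begin{aligned}
T_{++}&=-2\Delta\big\{\mu as_0+v\big[r\,\vec n\cdot\vec t+(a^2-r)zt_z+\ii(q_2-q_1)(\vec n\times\vec s)_z\big]\big\},\\
T_{+-}&=4vr\Delta\,n_+t_+,\qquad T_{00}=-4vr\omega\Delta\,zt_z,\\
T_{0-}&=4v\sqrt{rq_1}\,\Delta\,[zs_+-n_+s_z-(1-2q_2)zt_+],\\
T_{+0}&=-4v\sqrt{rq_2}\,\Delta\,[zs_+-n_+s_z-(1-2q_1)zt_+].
\end{aligned}
\label{Thel}
\end{equation}

Let ${\cal Y}$ be the complex conjugate of $Y_J^\lambda(\vec n)$ and $\nabla$ the gradient on the unit sphere. For the singlets $s_0={\cal Y}$. For the triplets with $L=J-1$, $J$ and $J+1$ one has, respectively,
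\begin{equation}
\vec s=\frac{J\vec n{\cal Y}+\nabla{\cal Y}}{\sqrt{J(2J+1)}},\qquad
\frac{\ii\,\vec n\times\nabla{\cal Y}}{\sqrt j},\qquad
\frac{-(J+1)\vec n{\cal Y}+\nabla{\cal Y}}{\sqrt{(J+1)(2J+1)}} .
\label{VSH}
\end{equation}
With the Legendre polynomial $P=P_J(z)$ we have ${\cal Y}=(-1)^\lambda(n_x-\ii n_y)^\lambda P^{(\lambda)}$, in units of $\sqrt{(2J+1)(J-\lambda)!/[4\pi(J+\lambda)!]}$. We differentiate this and simplify with
\[
(1-z^2)P''=2zP'-jP,\qquad(1-z^2)P'''=4zP''-(j-2)P' .
\]
In the same units, and with $\nabla_\times=z\nabla_+-n_+\nabla_z$, the result is
\begin{equation}
\begin{aligned}
\lambda=0:&\quad{\cal Y}=P,\qquad\nabla_z{\cal Y}=(1-z^2)P',\\
\lambda=1:&\quad\sqrt2\,n_+{\cal Y}=(1-z^2)P',\qquad\sqrt2\,\nabla_\times{\cal Y}=jP,\\
&\quad\sqrt2\,\nabla_+{\cal Y}=(1-z^2)P'+jzP,\\
\lambda=2:&\quad2n_+^2{\cal Y}=(1-z^2)^2P'',\qquad2n_+\nabla_\times{\cal Y}=(j-2)(1-z^2)P',\\
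&\quad2n_+\nabla_+{\cal Y}=2(1-z^2)^2P''+(j-2)z(1-z^2)P'.
\end{aligned}
\label{Yid}
\end{equation}

Only one type of integral remains. Rodrigues' formula and $J-k$ partial integrations give, for $k\le J$,
\begin{equation}
\begin{aligned}
I_k\equiv\frac12\int_{-1}^1\dd z\,\frac{(1-z^2)^kP^{(k)}}{1-\xi z}
&=\frac{(J+k)!\,\xi^{J-k}}{2^{J+1}J!}\int_{-1}^1\frac{\dd z\,(1-z^2)^J}{(1-\xi z)^{J-k+1}}\\
&=\frac{(J+k)!}{(2J+1)!!}\,\xi^{J-k}F_k .
\end{aligned}
\end{equation}
The last step follows by expanding in $\xi$, and (\ref{Gk}) follows by comparing the series. The functions $\Delta$ and $\xi z\Delta$ are the even and odd parts of $1/(1-\xi z)$. Each extra factor $z$ in the integrands below therefore gives a factor $1/\xi$, since the polynomial remainders vanish by orthogonality. The one exception is $J=0$, where the average of $z^2\Delta$ is $G_0$. In the same way Legendre's equation gives $I_2=2I_1/\xi-j(1-\xi^{-2})I_0$ for $J\ge2$, which is (\ref{Rec}).

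Let $[\![\cdots]\!]$ denote $\int\dd\Omega\,\Delta\,(\cdots)/\sqrt{4\pi(2J+1)}$. For the singlets $[\![s_0]\!]=I_0$, which gives (\ref{Singlet}). For $^3P_0$ one has $[\![\vec n\cdot\vec t\,]\!]=-\mu F_0$ and $[\![zt_z]\!]=-\mu G_0$, which gives (\ref{Scalar}).

For the triplets with $L=J$ we have $\vec t=\vec s$ and $\vec n\cdot\vec s=0$, and $s_z=0$ for $\lambda=0$. Furthermore,
\[
\sqrt j\,s_+=-\nabla_\times{\cal Y},\qquad
\sqrt j\,(zs_+-n_+s_z)=-\nabla_+{\cal Y},\qquad
\ii\sqrt j\,(\vec n\times\vec s)_z=\nabla_z{\cal Y}.
\]
From (\ref{Yid}), with the appropriate $\lambda$ in each case,
\begin{align*}
[\![\ii(\vec n\times\vec s)_z]\!]&=\frac{I_1}{\sqrt j}, &
[\![zs_+-n_+s_z]\!]&=-\frac{I_1+jI_0/\xi}{\sqrt2\,j},\\
[\![zs_+]\!]&=-\frac{I_0}{\sqrt2\,\xi}, &
[\![n_+s_+]\!]&=-\frac{\sqrt{j-2}\,I_1}{2j}.
\end{align*}
Insertion in (\ref{Thel}) and (\ref{Def}) gives (\ref{Odd}).

For $\vec s=\beta_0\vec n{\cal Y}+\beta_1\nabla{\cal Y}$ we have $\vec t=\mu\beta_0\vec n{\cal Y}+\beta_1\nabla{\cal Y}$, and $(\vec n\times\vec s)_z=0$ for $\lambda=0$. In units of $J!\,\xi^{J-2}/(2J+1)!!$ one finds
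\begin{gather*}
[\![zt_z]\!]=b_0,\qquad[\![\vec n\cdot\vec t\,]\!]=b_3,\qquad
[\![n_+t_+]\!]=\frac{(J+1)(J+2)\,b_2}{2\sqrt{j(j-2)}},\\
[\![zt_+]\!]=\frac{(J+1)\,b_1}{\sqrt{2j}},\qquad
[\![zs_+-n_+s_z]\!]=\frac{(J+1)\,b_4}{\sqrt{2j}} .
\end{gather*}
This gives (\ref{Even}). The normalizations in (\ref{VSH}) and the factorials in (\ref{Def}) combine to $w_\mp$.

\section{Lower Limit for the Acceptance}\label{AppB}

Put $y_-=y-\zeta_2-\chi$ and $y_+=Y-\zeta_1-y$, so that $y_-+y_+=\delta$. A bar denotes the average over $\psi$ at fixed $y$. With the light-like vector $f=f_0+f_1\cos\psi+\hat y\sin\psi$, equations (\ref{rho}) and (\ref{U1}) give
\[
\overline{\rho_1}=\gamma_1\sinh^2\!\tau_1\,\overline{ff}+f_0f_0/\sinh^2\!\zeta_1+f_1f_1+\hat y\hat y .
\]
We keep only the first term. Of $\rho_2$ we keep only $\eps_2^{(1)}$ and $\eps_2^{(2)}$, in the standard choice. These are proportional to $\frac12(e^{\eta_2}N_+\pm e^{-\eta_2}N_-)$, where $N_\pm=\ell_2\pm\hat x$. With $h_\pm^2=\overline{\|H(f,N_\pm)\|^2}$, the triangle inequality yields
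\begin{equation}
\overline{\cS}^{\,1/2}\ge\tfrac12\sqrt{\gamma_1\gamma_2}\,\sinh\tau_1\,(e^{\eta_2}h_+-e^{-\eta_2}h_-).
\label{Low}
\end{equation}

Define $\tau_0$ by $\sinh\tau_0=1/\sinh\chi$, and let
\[
\vartheta=\frac{\sinh\tau_2}{\sinh\tau_0}=\frac{\cosh\zeta_2\sinh\chi\sinh\eta_2}{\cosh y}.
\]
Equation (\ref{eta2}) shows that $\vartheta<1$. With $\sinh\eta_2\ge\cosh\eta_2-1$ and $\cosh(y-t)\ge e^{-t}\cosh y$ for $t\ge0$, it also shows that $\vartheta\ge1-e^{-y_-}$.

The projections of $N_\pm$ on $\Pi_1$ are $\sinh\chi\,(\ell_1\cosh\tau_0\pm\hat x\sinh\tau_0)$. Therefore
\[
f\cdot N_+\ge e^{\tau_2-\tau_0}\sinh\chi,\qquad f\cdot N_-\le e^{\tau_2+\tau_0}\sinh\chi ,
\]
and (\ref{Null}) gives $h_-\le\kappa\,e^{\tau_2+\tau_0}\sinh\chi$.

For $h_+$ we use Fej\'er's inequality. The function $\|H(f,N_+)\|^2$ is a non-negative trigonometric polynomial in $\psi$ of degree at most two. Its mean equals its average over any three equidistant points, and hence is at least one third of any of its values. As $\psi$ varies, $f$ runs through all light-like directions of $\Pi_1$, including one that saturates (\ref{Null}). Thus $h_+\ge\kappa\,e^{\tau_2-\tau_0}\sinh\chi/\sqrt3$, and (\ref{Low}) becomes
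\begin{equation}
\overline{W_2}^{\,1/2}\ge\frac{\cosh\zeta_1\cosh\zeta_2\sinh\tau_1\sinh\chi}{2\sqrt3\cosh Y}\,
e^{\eta_2+\tau_2-\tau_0}\left(1-\sqrt3\,e^{2(\tau_0-\eta_2)}\right).
\label{Low2}
\end{equation}

We now use $e^{\tau_2-\tau_0}\ge\vartheta$, $e^{\eta_2}\ge2\sinh\eta_2$, $e^{-\tau_0}=\sinh\chi/(1+\cosh\chi)$ and $\cosh y\ge\cosh\zeta_2\cosh\chi\cosh y_-$. They imply
\[
\tfrac12\cosh\zeta_2\sinh\chi\;e^{\eta_2+\tau_2-\tau_0}\ge\vartheta^2\cosh y,\qquad
e^{\eta_2-\tau_0}\ge\tfrac12\vartheta\,e^{y_-}.
\]
From (\ref{U1}),
\begin{align*}
(\cosh\zeta_1\cosh y\sinh\tau_1)^2&=[\cosh Y-\cosh(y+\zeta_1)][\cosh Y+\cosh(y-\zeta_1)]\\
&\ge(1-2e^{-y_+})\cosh^2Y .
\end{align*}
Finally, $\vartheta^2-4\sqrt3\,e^{-2y_-}\ge1-4e^{-y_-}$ whenever the right-hand side is non-negative. Writing $[x]_+=\max(x,0)$, we conclude from (\ref{Low2}) that
\begin{equation}
\overline{W_2}\ge\tfrac13\,[1-2e^{-y_+}]_+\,[1-4e^{-y_-}]_+^2 .
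\end{equation}
Both factors lie in $[0,1]$, so their product falls short of $1$ by at most the sum of their separate deficits. Integrated over $y_\pm\ge0$, these deficits are $1+\ln2$ and $\frac32+\ln4$. Their sum is less than $4.6$, which proves (\ref{Eff}).

\section{The Constants $C$}\label{AppC}

The following inequalities hold for all virtualities and all $\phi$:
\begin{gather*}
r\le1-\omega\le D,\qquad|q_1-q_2|\le a,\qquad a|\sin\phi|\le D,\\
r\,|\sqrt{q_1}-e^{\pm\ii\phi}\sqrt{q_2}\,|^2=r(D-r)\le\tfrac14D^2,\\
|(a^2-r)\cos\phi-2r\omega|\le2D .
\end{gather*}
By convexity, the last one need only be checked for $r=0,\,1-\omega$ and $\cos\phi=\pm1$.

We insert these in (\ref{h}), using $2q_1\sqrt{q_2}=\omega\sqrt{q_1}$ and its mirror image in the helicity-one term. The functions $F_k$ and $G_k$ that occur have non-negative Taylor coefficients, so they are largest at $a=1$. It follows that $h/D^2\le C$, with
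\begin{equation}
\frac{C}{\cN^2}=
\begin{cases}
\mu^2F_0^2, & \mbox{singlets},\\[1mm]
\frac{j-2}{2J^2}F_1^2+\frac12\left(\frac{F_1}{J}+F_0\right)^2+\frac{J+1}{J}F_1^2, & J\mbox{ odd},\\[1mm]
9\mu^2(F_0+2G_0)^2, & {}^3P_0,
\end{cases}
\end{equation}
and, for $L=J\mp1$ with $J\ge2$,
\begin{equation}
\frac{C}{\cN^2w_\mp^2}=\frac{(J+1)(J+2)}{2J(J-1)}\,\bar b_2^2
+\frac{J+1}{2J}(2\bar b_1+\bar b_4)^2+(2\bar b_0+\bar b_3)^2 .
\end{equation}
All quantities are evaluated at $a=1$. Here $\bar b_k$ is the sum of the absolute values of the terms of $b_k$, taken from (\ref{bk}) for $L=J-1$ and from (\ref{bplus}) for $L=J+1$.

\end{document}
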